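\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\M}{\mathbf{M}}

\title[Inclusion--exclusion and prime factors]{Inclusion--exclusion and two problems on prime factors of consecutive integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11N25 (primary), 11N35, 11J72 (secondary)}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Tao and Ter\"av\"ainen, conjectured by Erd\H{o}s and Straus, that infinitely many $n$ satisfy $\omega(n+k)\leq\Omega(n+k)\ll k$ for all $k\geq1$. The proof yields Lau's sharper bound $\Omega(n+k)\ll\log(2k)$. It rests on one lemma, a form of the Brun--Hooley sieve whose dimension increases as the primes get smaller, which we prove from Mertens' theorem. The same lemma gives a short proof of a second theorem of Tao and Ter\"av\"ainen, the irrationality of $\sum_{n\geq1}\omega(n)/2^n$, without their correlation estimate.
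\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the values at consecutive integers of the functions
$$\omega(n)\coloneqq\sum_p 1_{p\mid n},\qquad \Omega(n)\coloneqq\sum_p\sum_{j\geq1}1_{p^j\mid n},$$
which count prime factors without and with multiplicity. They control the divisor function through the inequalities $2^{\omega(n)}\leq\tau(n)\leq2^{\Omega(n)}$.

\subsection{The Erd\H{o}s--Straus problem}

Our main purpose is to give a simple proof of the following result, which answers a question of Erd\H{o}s and Straus (see \cite[p.~61]{EG}, \cite[Problem \#248]{Bloom}).

\begin{theorem}[Erd\H{o}s \#248]\label{thm:main}
There is an absolute constant $C>0$ for which infinitely many positive integers $n$ satisfy
$$\omega(n+k)\leq\Omega(n+k)\leq C\log(2k)\leq Ck\qquad\text{for every integer }k\geq1.$$
These $n$ also satisfy $\tau(n+k)\leq2^{Ck}$ for every $k\geq1$.
\end{theorem}

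The bound $Ck$ is due to Tao and Ter\"av\"ainen \cite[Theorem 1.1]{TT}, and the logarithmic bound to Lau \cite[Theorem 1.1]{Lau}. For $\Omega$ the logarithm is the correct order, since one of $n+1,\dots,n+2^j$ is a multiple of $2^j$.

Both of these papers weight $n\in[x,2x]$ by a product of smoothed Selberg sieves, one for each of an unbounded number of shifts. Divisibility probabilities are evaluated through a Fourier integral in an unbounded number of variables, using a Gevrey-class cutoff, Euler products and the pole of the zeta function. Separate moment estimates are then needed for the primes below the sieve level, the primes above it, and the higher prime powers.

We use no weights. We draw $n$ uniformly from a sifted set in which, apart from a modification at tiny primes, $n+k$ has no prime factor up to $z^{1/k^3}$, where $z$ is a small fixed power of $x$. Thus a prime $p=z^{1/u}$ excludes about $u^{1/3}$ residue classes. The point is to group these conditions by the size of the prime instead of by the shift. On the block of primes with $u\asymp8^j$, inclusion--exclusion can be stopped after $O(4^j)$ steps, which involves only moduli up to $z^{O(2^{-j})}$. These exponents are summable, so the sifted set can be counted to within a constant factor. That is enough to give one upper bound for the probability that $d\mid n+k$, valid whether or not $d$ is squarefree, and a union bound finishes the proof. The whole argument is contained in Sections \ref{sec:sieve} and \ref{sec:main}.

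Several ideas are taken from earlier work. The random choice of $n$, with a sieve level depending on $k$, forced divisibility at tiny primes and a union bound over $k$, is the plan of \cite{TT}. Sieve levels whose exponents decay polynomially in $k$, and tests involving about $\log k$ primes at once, come from \cite{Lau}. Truncating inclusion--exclusion separately on blocks of primes is Hooley's refinement \cite{Hooley} of Brun's pure sieve, as simplified by Ford and Halberstam \cite{FH}. The contribution here is the observation that this method tolerates the required growth in dimension, and so replaces all of the analysis of sieve weights.

\subsection{An irrational series}

In Section \ref{sec:irr} we use the same sieve lemma to answer a second question of Erd\H{o}s (\cite[p.~61]{EG}, \cite[Problem \#69]{Bloom}). That section is not needed for Theorem \ref{thm:main}.

\begin{theorem}[Erd\H{o}s \#69]\label{thm:irr}
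For every integer $b\geq2$, the number $\sum_{n=1}^\infty\omega(n)/b^n$ is irrational.
\end{theorem}

Pratt \cite{Pratt} obtained the irrationality under a prime tuples conjecture. Tao and Ter\"av\"ainen \cite[Theorem 1.3]{TT} proved it unconditionally for $b=2$, and noted that their method extends to other bases. Their proof depends on a two-point correlation estimate \cite[Theorem 3.1]{TT}, which rests on work of Pilatte \cite{Pilatte} and of Matom\"aki and Radziwi\l\l\ \cite{MR}.

We follow their strategy: take a signed sum of dilated tails of the series in which the first $K$ terms cancel, and study its characteristic function. They use $2^K$ dilates, which exactly offsets the gain of $2^{-K}$. With about $6^{K/3}$ dilates, the large primes can instead be estimated trivially. The six-point pattern responsible is a hexagonal ``switching component'', a classical object in discrete tomography (see \cite{AL} for background). I also recall, but cannot give a reference for, the use of such a pattern with composite dilations in a Lean formalization of this problem, so no priority is claimed for that step.

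\begin{remark}
We do not reprove the correlation estimate of \cite{TT}, or its applications to smooth numbers and to equations such as $\omega(n)=\omega(n+1)$. No result of \cite{TT} or \cite{Lau} is used below.
\end{remark}

\subsection{Notation}

The letter $p$ denotes a prime, $\N=\{1,2,\dots\}$, and $e(\theta)\coloneqq e^{2\pi i\theta}$. Constants implied by $O(\cdot)$ and $\ll$ are absolute. From Mertens' theorem we need only the divergence of $\sum_p1/p$ and the bound
\begin{equation}\label{mertens}
\sum_{y^{1/u}<p\leq y}\frac1p\ll\log(2u)\qquad(y,u\geq1).
\end{equation}

We write $\M f$ for the mean value of a periodic function $f\colon\Z\to\mathbb C$. By the Chinese remainder theorem, $\M(fg)=\M f\cdot\M g$ when $f$ and $g$ have coprime periods. An interval $I=(y,y+N]$ contains $N/d$ integers from each residue class modulo $d$, up to an error of at most $1$. Hence, if $f$ has period $d$,
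\begin{equation}\label{periodic}
\Big|\sum_{n\in I}f(n)-N\,\M f\Big|\leq d\max|f|.
\end{equation}

\section{A sieve estimate in growing dimension}\label{sec:sieve}

For Theorem \ref{thm:main} the functions $f_p$ below are indicator functions. In that case $\kappa_p$ is the number of classes removed modulo $p$, and the lemma says that the number of surviving integers is between $\frac12$ and $\frac32$ times the expected number.

\begin{lemma}[Sieve estimate]\label{lem:sieve}
There is an absolute constant $B\in\N$ with the following property. Let $z\geq2$. For each $p\leq z$, let $f_p\colon\Z\to\mathbb C$ be a function of period $p$ with $\max|f_p|=1$ and
\begin{equation}\label{dimension}
\kappa_p\coloneqq\sum_{a=1}^p|f_p(a)-1|\leq2\Big(\frac{\log z}{\log p}\Big)^{1/3}.
\end{equation}
Then for every interval $I=(y,y+N]$ with $N\geq z^B$,
$$\Big|\frac1N\sum_{n\in I}\prod_{p\leq z}f_p(n)-\prod_{p\leq z}\M f_p\Big|\leq\frac V2,\qquad\text{where }V\coloneqq\prod_{p\leq z}\M|f_p|.$$
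\end{lemma}

\begin{proof}
We use the Bonferroni inequality in the following form: if $|w_1|,\dots,|w_r|\leq1$ and $m\geq1$, then
\begin{equation}\label{bonferroni}
\Big|\prod_{i=1}^rw_i-\sum_{|S|<m}\prod_{i\in S}(w_i-1)\Big|\leq\sum_{|S|=m}\prod_{i\in S}|w_i-1|,
\end{equation}
where $S$ runs over subsets of $\{1,\dots,r\}$. To see this, expand $\prod_i(1+(w_i-1))$ as a sum over subsets. Those whose $m$ smallest elements form a given set $S$ contribute $\prod_{i\in S}(w_i-1)\prod_{i>\max S}w_i$.

\emph{Blocks.} Divide the primes up to $z$ into the blocks
$$\mathcal P_j\coloneqq\{p: z^{8^{-j}}<p\leq z^{8^{1-j}}\},\qquad1\leq j\leq J,$$
where $\mathcal P_J$ is the block containing $2$, so that $8^J\ll\log z$. On $\mathcal P_j$ we have $\kappa_p\leq2^{j+1}$. By \eqref{mertens}, there is therefore an absolute constant $A\in\N$ with
$$\sum_{p\in\mathcal P_j}\frac{\kappa_p(1+\kappa_p)}p\leq\lambda_j\coloneqq A4^j.$$
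The number $\sigma=\sum_{a=1}^p|f_p(a)|$ is at least $1$, so $p\leq\sigma+\kappa_p\leq\sigma(1+\kappa_p)$, and
$$\frac1{\M|f_p|}=\frac p\sigma\leq1+\frac{\kappa_p}\sigma\leq1+\frac{\kappa_p(1+\kappa_p)}p.$$
Hence $V_j\coloneqq\prod_{p\in\mathcal P_j}\M|f_p|\geq e^{-\lambda_j}$, and $V=\prod_jV_j\geq z^{-O(1)}$.

\emph{Truncation.} Put $m_j\coloneqq8\lambda_j$ and $G_j\coloneqq\prod_{p\in\mathcal P_j}f_p$. With $S$ running over subsets of $\mathcal P_j$, define
$$T_j\coloneqq\sum_{|S|<m_j}\prod_{p\in S}(f_p-1),\qquad R_j\coloneqq\sum_{|S|=m_j}\prod_{p\in S}|f_p-1|,\qquad U_j\coloneqq2R_j+\sum_{|S|<m_j}\prod_{p\in S}(|f_p|-1).$$
Applying \eqref{bonferroni} to the $f_p$ and to the $|f_p|$, and noting that $\big||f_p|-1\big|\leq|f_p-1|$, we obtain
$$|G_j-T_j|\leq R_j,\qquad|G_j|+R_j\leq U_j\leq|G_j|+3R_j.$$
In particular $|G_j|,|T_j|\leq U_j$. By telescoping, the products $G\coloneqq\prod_jG_j$ and $T\coloneqq\prod_jT_j$ satisfy
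$$|G-T|\leq E\coloneqq\sum_{j=1}^JR_j\prod_{i\neq j}U_i.$$
Since $\M|f_p-1|=\kappa_p/p$, we have
$$\M R_j\leq\frac{\lambda_j^{m_j}}{m_j!}\leq\Big(\frac e8\Big)^{8\lambda_j}\leq e^{-8\lambda_j}\leq100^{-j}V_j.$$
Thus $\M U_j\leq(1+3\cdot100^{-j})V_j$. Functions attached to different blocks have coprime periods, so
$$\M E\leq\tfrac1{99}e^{3/99}V\leq V/10.$$

\emph{Summing over $I$.} Multiply out $T$, or any one of the $J$ summands of $E$. The terms are indexed by distinct squarefree numbers $d$ having at most $m_j$ prime factors in each $\mathcal P_j$, so that
$$d\leq\prod_{j=1}^Jz^{m_j8^{1-j}}\leq D\coloneqq z^{64A}.$$
The term indexed by $d$ has period $d$ and is bounded by $4^{\omega(d)}\leq d^2$. By \eqref{periodic}, $\frac1N\sum_IT$ and $\frac1N\sum_IE$ differ from $\M T$ and $\M E$ respectively by at most $JD^4/N$. As $JD^4/V\leq z^{O(1)}$, this is at most $V/10$ if $B$ is large enough. We conclude that
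$$\Big|\frac1N\sum_IG-\M G\Big|\leq\frac1N\sum_IE+\Big|\frac1N\sum_IT-\M T\Big|+\M E\leq\frac{4V}{10},$$
which proves the lemma because $\M G=\prod_{p\leq z}\M f_p$.
\end{proof}

From now on, $B$ is the constant in Lemma \ref{lem:sieve}.

\section{Application to the problem of Erd\H{o}s and Straus}\label{sec:main}

We now prove Theorem \ref{thm:main}. Let $z\geq3$ and $x\coloneqq z^{B+1}$. It suffices to find one suitable $n\in(x,2x]$, with $C$ independent of $z$.

\subsection{The sifted set}

For $p\leq z$ put $K_p\coloneqq(\log z/\log p)^{1/3}$, and call $p$ \emph{tiny} if $p\leq2K_p$. Let $\mathcal A$ be the set of integers $n\in(x,2x]$ such that, for every $p\leq z$:
\begin{itemize}
\item if $p$ is tiny, then $p\mid n$;
\item if $p$ is not tiny, then $p\nmid n+k$ for all integers $1\leq k\leq K_p$.
\end{itemize}
Let $f_p$ be the indicator function of the condition at $p$. In either case at most $2K_p$ classes are removed, so \eqref{dimension} holds. Moreover $\M f_p=1/p$ if $p$ is tiny, and $\M f_p\geq1/2$ otherwise. Lemma \ref{lem:sieve} gives
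\begin{equation}\label{lower}
|\mathcal A|\geq xV/2>0,\qquad V=\prod_{p\leq z}\M f_p.
\end{equation}
Let $\mathbf n$ be a uniformly random element of $\mathcal A$.

\subsection{Divisibility of a shift}

Fix an integer $1\leq k\leq x$, and suppose that a prime $p\leq z$ divides $n+k$ for some $n\in\mathcal A$. If $p$ is tiny then $p\mid k$, and otherwise $K_p<k$. So $p$ lies in the set
$$\mathcal Q_k\coloneqq\{p:p\mid k\}\cup\{p:z^{1/k^3}<p\leq z\}.$$
By \eqref{mertens} and the trivial bound $2^{\omega(k)}\leq k$,
\begin{equation}\label{Qk}
\sum_{p\in\mathcal Q_k}\frac1p\ll\log(2k).
\end{equation}

We claim that every positive integer $d\leq z$ satisfies
\begin{equation}\label{divisor}
\Prob(d\mid\mathbf n+k)\leq3k\,\frac{2^{\omega(d)}}d.
\end{equation}
We may assume that the tiny primes dividing $d$ all divide $k$, as otherwise the probability is zero. Then $\prod_{p\mid d}(\M f_p)^{-1}\leq k2^{\omega(d)}$. Write $n=dm-k$, so that $m$ runs over an interval of length $x/d\geq z^B$. For $p\nmid d$ the map $m\mapsto dm-k$ permutes the classes modulo $p$. We can therefore apply Lemma \ref{lem:sieve} to the functions $m\mapsto f_p(dm-k)$ for $p\nmid d$ and the constant function $1$ for $p\mid d$. This gives
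$$|\{n\in\mathcal A:d\mid n+k\}|\leq\frac{3x}{2d}\prod_{p\leq z,\ p\nmid d}\M f_p\leq\frac{3xV}{2d}\,k2^{\omega(d)},$$
and \eqref{divisor} follows from \eqref{lower}.

\subsection{The union bound}

Let $r\in\N$, and suppose that $\Omega(\mathbf n+k)\geq(B+2)r$. Let $d$ be the product of the $r$ smallest prime factors of $\mathbf n+k$, listed with multiplicity. Then $d^{B+2}\leq\mathbf n+k\leq3x\leq z^{B+2}$. Hence $d\leq z$, and all prime factors of $d$ lie in $\mathcal Q_k$. We sum \eqref{divisor} over the possible $d$, insert the factor $(3/2)^{\Omega(d)-r}=1$, and then drop the conditions $d\leq z$ and $\Omega(d)=r$:
\begin{align*}
\Prob\big(\Omega(\mathbf n+k)\geq(B+2)r\big)&\leq3k\Big(\frac23\Big)^r\sum_{\substack{d\geq1\\p\mid d\,\Rightarrow\,p\in\mathcal Q_k}}\frac{2^{\omega(d)}(3/2)^{\Omega(d)}}d\\
&=3k\Big(\frac23\Big)^r\prod_{p\in\mathcal Q_k}\Big(1+\frac6{2p-3}\Big)\leq\Big(\frac23\Big)^r(2k)^{O(1)}.
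\end{align*}
The last step uses $6/(2p-3)\leq12/p$ and \eqref{Qk}.

Take $r=\lceil C_0\log(2k)\rceil$, with $C_0$ an absolute constant so large that this probability is at most $(2k)^{-2}$. Since $\sum_{k\geq1}(2k)^{-2}<1$, some $n\in\mathcal A$ satisfies
$$\Omega(n+k)<(B+2)\lceil C_0\log(2k)\rceil\qquad\text{for all }1\leq k\leq x.$$
For $k>x$ we trivially have $\Omega(n+k)\leq\log(3k)/\log2$. This proves Theorem \ref{thm:main}.\qed

\section{Application to irrationality}\label{sec:irr}

To prove Theorem \ref{thm:irr}, we show that a small non-trivial linear combination of shifts of $\omega$ is never constant modulo $1$ on an arithmetic progression. We then show that rationality would produce such a combination.

\subsection{Small combinations of shifts}

\begin{lemma}\label{lem:nonconstant}
Let $c_1,c_2,\dots$ be real numbers, not all zero, with $\sum_rr|c_r|<\infty$ and $\sum_r|c_r|\leq1/(100B)$. Put $F(n)\coloneqq\sum_rc_r\,\omega(n+r)$. Then for any $a,Q\in\N$, the sequence $F(a+Qn)$, $n\in\N$, is not constant modulo $1$.
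\end{lemma}

\begin{proof}
We have the absolutely convergent expansion
$$F(a+Qn)=\sum_pX_p(n),\qquad X_p(n)\coloneqq\sum_rc_r1_{p\mid a+Qn+r}.$$
If $p\mid Q$ then $X_p$ is constant, and we set $f_p\coloneqq1$. Otherwise we set $f_p\coloneqq e(X_p)$. In the latter case each $r$ contributes to exactly one class $n$ modulo $p$, so $\kappa_p\leq2\pi\sum_r|c_r|\leq1$. Thus \eqref{dimension} holds for every $z$.

Let $z>Q$ be an integer tending to infinity, and put $N\coloneqq z^B$. Uniformly for $1\leq n\leq N$,
$$\sum_{p>z}|X_p(n)|\leq\sum_r|c_r|\frac{\log\big((a+Q+r)N\big)}{\log z}\leq\frac1{100}+o(1).$$
Suppose that $F(a+Qn)$ is constant modulo $1$. Then for large $z$, all the products $\prod_{p\leq z}f_p(n)$ with $1\leq n\leq N$ lie within $1/4$ of a single point of the unit circle. Lemma \ref{lem:sieve}, in which now $V=1$, gives
\begin{equation}\label{product}
\prod_{p\leq z}|\M f_p|\geq\frac34-\frac12=\frac14.
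\end{equation}

Now fix $r$ with $c_r\neq0$, and note that $e(c_r)\neq1$. For large $p$, one value of $X_p$ is $c_r+c_{r+p}+c_{r+2p}+\cdots$, which tends to $c_r$ as $p\to\infty$. Also $|\M f_p-1|\leq1/p$. Therefore
$$1-|\M f_p|^2=\M|f_p-\M f_p|^2\geq\frac{|e(c_r)-1|^2+o(1)}p\qquad(p\to\infty).$$
As $\sum_p1/p$ diverges, the product in \eqref{product} tends to zero, a contradiction.
\end{proof}

\subsection{Cancelling three terms with six dilates}

\begin{lemma}\label{lem:cancel}
Let $m\in\N$. There are signs $\epsilon_i\in\{-1,1\}$ and numbers $d_i,s_i\in\N$, for $1\leq i\leq6^m$, such that the $d_i$ are distinct and pairwise coprime, and the polynomial $\sum_i\epsilon_it^{d_ih+s_i}$ is zero for every integer $1\leq h\leq3m-3$.
\end{lemma}

\begin{proof}
The Laurent polynomial
$$\Phi_h(t)\coloneqq(t^{4h}-t^{-4h})+(t^{h+5}-t^{-h-5})-(t^{5h+5}-t^{-5h-5})$$
is zero for $h=0,-1,-5$. These three numbers cover all classes modulo $3$, so
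$$\prod_{j=1}^m\Phi_{h-3j}(t^{11^j})=\sum_{i=1}^{6^m}\epsilon_it^{u_ih+v_i}$$
is zero for $1\leq h\leq3m-3$. Here we have multiplied out without collecting terms, and the signs $\epsilon_i$ and integers $u_i,v_i$ do not depend on $h$. The $u_i$ are the sums $\sum_ja_j11^j$ with $a_j\in\{\pm1,\pm4,\pm5\}$. They are distinct because these digits are distinct modulo $11$.

Take an integer $L$ exceeding all $|u_i|$ and $|v_i|$, and put
$$W\coloneqq(2L)!,\qquad d_i\coloneqq1+W(L+u_i),\qquad s_i\coloneqq W(L+v_i).$$
This replaces $t$ by $t^W$ and multiplies the sum by a monomial, so the vanishing persists. A prime dividing both $d_i$ and $d_{i'}$, with $i\neq i'$, cannot divide $W$, and so divides $u_i-u_{i'}$. This is impossible, since $u_i-u_{i'}$ divides $W$.
\end{proof}

\subsection{Deriving the contradiction}

Suppose that $q\sum_{h\geq1}\omega(h)/b^h\in\Z$ for some $q\in\N$. For $d,n\in\N$ put
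$$H_d(n)\coloneqq q\sum_{h=1}^\infty\frac{\omega(d(n+h))}{b^h}.$$
Multiplying our assumption by $b^n$ shows that $H_1(n)\in\Z$. The difference $\omega(dn)-\omega(n)$ counts the primes dividing $d$ but not $n$, so it has period $d$ in $n$. Hence so does $H_d-H_1$, and $H_d(n)$ modulo $1$ depends only on $n$ modulo $d$.

Choose $m$ with $8q(3/4)^m\leq1/(100B)$, take $\epsilon_i,d_i,s_i$ from Lemma \ref{lem:cancel}, and define $c_r$ by
$$\sum_{r=1}^\infty c_rt^r\coloneqq q\sum_{h=1}^\infty\frac1{b^h}\sum_i\epsilon_it^{d_ih+s_i}=q\sum_i\frac{\epsilon_it^{d_i+s_i}}{b-t^{d_i}}.$$
The $c_r$ decay exponentially. They are not all zero, since exactly one term on the right has a pole at $t=b^{1/d_1}$. The terms with $h\leq3m-3$ vanish, so
$$\sum_r|c_r|\leq q\,6^m\sum_{h>3m-3}2^{-h}=8q\Big(\frac34\Big)^m\leq\frac1{100B}.$$

By the Chinese remainder theorem there is $a\in\N$ with $d_i\mid a+s_i$ for all $i$. Put $Q\coloneqq\prod_id_i^2$. For positive $n\equiv a\pmod Q$, each $(n+s_i)/d_i$ is a positive integer in a fixed class modulo $d_i$. Therefore
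$$\sum_rc_r\,\omega(n+r)=\sum_i\epsilon_iH_{d_i}\Big(\frac{n+s_i}{d_i}\Big)$$
is constant modulo $1$ on this progression. This contradicts Lemma \ref{lem:nonconstant} and proves Theorem \ref{thm:irr}.\qed

\end{document}
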